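# Delocalisation of Cold Bose Atoms at a Junction of Quantum Waveguides Beyond Mean Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Markowsky and Schopohl found numerically that a junction of quantum waveguides traps a repulsive Gross–Pitaevskii condensate up to a critical particle number $N_c$. We prove that this transition occurs for the exact three-dimensional $N$-particle Hamiltonian, hard spheres included. As the scattering length $a$ tends to zero, the exact chemical potential converges to the mean field one, uniformly in $N$. Beyond $N_c$ the binding energy of the last atom is exponentially small in $N-N_c$, with an explicit rate that depends only on the number of widest arms. If there is a single widest arm, binding ceases altogether, and the maximal number of trapped atoms is asymptotic to $N_c$. Within mean field theory we show that the localisation length diverges as $\Sigma/[9\pi a(N_c-N)]$, where $\Sigma$ is the total cross section of the widest arms, whatever the shape of the junction.

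## I. Introduction

A particle in a straight hollow tube propagates only above a threshold energy set by the cross section. At a bend or a crossing, bound states appear below this threshold [2,3]. Condensates can now be guided around bends [4], and one would like to know how many atoms such a geometrical trap can hold.

Within mean field theory the number is finite. Leboeuf and Pavloff [5] found this for a bend in a one-dimensional approximation. Markowsky and Schopohl [1] solved the three-dimensional Gross–Pitaevskii (GP) equation numerically for a cross $\mathcal C$, a corner $\mathcal L$ and a branching $\mathcal T$. They observed delocalisation at a critical number $N_c$ and proposed that the inverse localisation length is linear in $N$. The same mean field law holds for a one-dimensional contact well [6], where few-body numerics support the value of $N_c$ [7]. On metric graphs, a mean field threshold has recently been proved [8].

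Mean field theory is least reliable at the transition itself, because the escaping atoms form a dilute, strongly correlated one-dimensional gas. The standard derivations of GP theory [9,10] assume a confining trap. They also determine the energy only up to $o(N)$, which cannot decide whether the last atom is bound. Energy differences have been computed for a homogeneous gas in the mean field scaling [11]. For Coulomb repulsion, the number of bound particles is finite in atoms [12] and in bent guides [14], and Hartree theory gives its asymptotics for bosonic atoms [13]. Those upper bounds rely on the long range of the force. We know of no counterpart for neutral atoms in a waveguide, and we provide one here.

### A. Mean Field or Exact Ground State?

We use units with $\hbar=2m=1$. The waveguide $\Gamma\subset\mathbb R^3$ is a connected open set with hard walls. It consists of a bounded zone $\mathcal A_0$ and finitely many disjoint arms $\mathcal A_j=(0,\infty)\times\omega_j$ with rectangular cross sections. In an arm we write $\mathbf r=(x,\mathbf y)$, and we put $x=0$ on $\mathcal A_0$.

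Let $\chi_j>0$ be the normalised lowest Dirichlet mode of $\omega_j$, with eigenvalue $\varepsilon_j$, and let $\varepsilon=\min_j\varepsilon_j$. An arm is *open* if $\varepsilon_j=\varepsilon$, and *closed* otherwise. There are $n$ open arms, of total cross section $\Sigma$. We assume that one particle is bound:
$$h=-\Delta-\varepsilon,\qquad \inf\operatorname{spec}h=-k_0^2<0 .$$

Let $v\ge0$ be a radial potential of finite range $R_0$ and scattering length 1, bounded apart from a possible hard core. Put $v_a(\mathbf r)=a^{-2}v(\mathbf r/a)$ and
$$H_N=\sum_{i=1}^Nh_i+\sum_{i<j}v_{ij},\qquad v_{ij}=v_a(\mathbf r_i-\mathbf r_j).\tag{1}$$
Let $E_N=\inf\operatorname{spec}H_N$, with $E_0=0$. As usual, this infimum is the same with or without Bose symmetry. The exact chemical potential is $\varepsilon-S_N$, where
$$S_N=E_{N-1}-E_N .$$
Placing one atom far away shows that $S_N\ge0$. We call $N$ atoms *bound* if $S_N>0$. The HVZ theorem (see [14] for waveguides) then provides a ground state.

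In terms of $M=8\pi aN$, the mean field energy is $e(M)/8\pi a$, where
$$e(M)=\inf\Big\{\langle\phi,h\phi\rangle+\tfrac12\int|\phi|^4:\ \phi\in H^1_0(\Gamma),\ \|\phi\|^2=M\Big\}.\tag{2}$$
A positive minimiser solves
$$(h+k^2+\phi^2)\phi=0,\tag{3}$$
and $\lambda=1/k$ is its localisation length along the open arms.

**Theorem 1.** *There is $M_c\in(0,\infty)$ such that (2) has a minimiser if and only if $M\le M_c$. The minimiser is unique up to a phase, and $k(M)$ decreases strictly and continuously from $k_0$ to $0$ on $[0,M_c]$. With $N_c=M_c/8\pi a$,*
$$\lim_{N\uparrow N_c}\lambda\,(N_c-N)=\frac{\Sigma}{9\pi a}.\tag{4}$$

We put $k(M)=0$ for $M>M_c$. The main result concerns the exact Hamiltonian (1).

**Theorem 2.** *Fix $0<\delta<1$.*

*(i) As $a\to0$, $\ \sup_{N\ge1}|S_N-k(8\pi aN)^2|\to0$. In particular, for small $a$ every $N\le(1-\delta)N_c$ is bound. If $8\pi aN\to M\in(0,M_c)$, the ground state condenses completely into the minimiser of (2).*

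*(ii) For small $a$ and all $N\ge(1+\delta)N_c$,*
$$S_N\le\exp\Big[-(1-\delta)\frac{4\pi}{3n}(N-N_c)\Big].\tag{5}$$

*(iii) If $n=1$, then for small $a$ and all $N\ge(1+\delta)N_c$ one has $S_N=0$, and $H_N$ has no ground state. Hence the largest bound particle number is $(1+o(1))N_c$.*

The case $n=1$ is generic when the arm widths are chosen independently. It includes $\mathcal L$ with unequal widths and $\mathcal T$ with a stem wider than its bar. According to [1], these bind for width ratios down to $0.89$ and up to $1.26$, respectively. For $n\ge2$ we prove (5), but we do not decide whether $S_N$ eventually vanishes exactly.

Below, $c$ and $C$ denote positive constants that do not depend on $a$ or $N$.

## II. Localised BEC Ground States Around the Branching Zone

For $0<k<k_0$ we minimise, without constraint,
$$G_k(f)=\langle f,hf\rangle+k^2\|f\|^2+\tfrac12\int|f|^4 .$$
In the arms the transversal kinetic energy is at least $\varepsilon$. The only negative contribution is therefore $-\varepsilon\int_{\mathcal A_0}|f|^2$, which is weakly continuous and controlled by the quartic term. Hence there is a minimiser $\phi_k\ge0$. It is nonzero because $k<k_0$, so it is strictly positive and solves (3).

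Testing (3) with $(\phi_k-\sqrt{\varepsilon-k^2})_+$ gives $\phi_k^2\le\varepsilon-k^2$, so $\phi_k$ is superharmonic. Testing with $\phi_k$ gives $\int\phi_k^4\le\varepsilon^2|\mathcal A_0|$.

The operator $L_k=h+k^2+\phi_k^2$ has a positive zero mode. It is thus nonnegative, with a one-dimensional kernel. Uniqueness of $\phi_k$ follows from the identity
$$G_k(f)+\tfrac12\int\phi_k^4=\langle f,L_kf\rangle+\tfrac12\big\||f|^2-\phi_k^2\big\|^2 .\tag{6}$$
For $k<k'$, replacing $(\phi_k,\phi_{k'})$ by their maximum and minimum does not raise $G_k+G_{k'}$. Hence $\phi_k\ge\phi_{k'}$. The limit $\phi_0=\lim_{k\downarrow0}\phi_k$ is a bounded solution of (3) with $k=0$, and it lies in $L^4$.

**The tails.** Fix an arm, write $\chi=\chi_j$, and put $\gamma=\int\chi^4=9/(4|\omega_j|)$. The function $\gamma\chi-\chi^3$ is a combination of three excited transversal modes. So $(-\Delta_{\mathbf y}-\varepsilon_j)\zeta=\gamma\chi-\chi^3$ has a solution with $|\zeta|\le C\chi$. For $g$ near $\gamma$, large $\ell$, $k\le1/\ell$ and $x\ge X$, consider
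$$b=u\chi+u^3\zeta,\qquad u(x)=\sqrt{2/g}\ \frac{k}{\sinh k(x-X+\ell)} .$$
From $u''=k^2u+gu^3$ and $u'^2=k^2u^2+gu^4/2$ one finds
$$(h+k^2)b+b^3=(\varepsilon_j-\varepsilon)b+u^3\chi\,[\gamma-g+O(\ell^{-2})].$$
For large $\ell$, the function $b$ is thus a supersolution if $g<\gamma$. In an open arm it is a subsolution if $g>\gamma$. At $x=X$ it is comparable to $\chi/\ell$. On the half tube $h+k^2\ge k^2$ and the cubic term is monotone, so an ordering at $x=X$ persists for all $x>X$.

For the upper bound, extend $\phi_0$ by odd reflection across the side walls. Since $\phi_0\in L^4$, elliptic estimates show that it tends to zero in $C^2$ as $x\to\infty$. Hence $\sup_{\mathbf y}\phi_0/\chi\to0$, and $\phi_k\le\phi_0\le b$ at $x=X$ if $X$ is large.

For the lower bound, the boundary Harnack principle gives $\phi_k\ge\phi_{k_0/2}\ge c\chi$ at $x=1$ for $k\le k_0/2$. So we may take $X=1$ and $\ell$ large.

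It follows that $\phi_k\le\phi_0\le C/x$ in all arms. Letting first $k\to0$ and then $g\to\gamma$, we obtain in an open arm, for each $\xi>0$,
$$\frac{\phi_k(\xi/k,\mathbf y)}{k}\to\sqrt{\frac2\gamma}\,\frac{\chi(\mathbf y)}{\sinh\xi},\qquad \frac{\phi_0(\xi/k,\mathbf y)}{k}\to\sqrt{\frac2\gamma}\,\frac{\chi(\mathbf y)}{\xi}.\tag{7}$$
In a closed arm, $Ce^{-x\sqrt{\varepsilon_j-\varepsilon}}\chi$ is a supersolution, so $\phi_0$ decays exponentially there.

**The critical mass.** We conclude that $M_c:=\|\phi_0\|^2$ is finite and that $\phi_0\in H_0^1$. The properties of $L_k$ and the identity (6) therefore extend to $k=0$.

The mass $M(k)=\|\phi_k\|^2$ is strictly decreasing. It is continuous, because monotone limits of minimisers are minimisers. It vanishes as $k\uparrow k_0$, by $\int\phi_k^4\le(k_0^2-k^2)M_c$ and dominated convergence.

By (6), $\phi_k$ is the unique minimiser of (2) at mass $M(k)$. If $M>M_c$, spreading the excess far down an open arm gives $e(M)=e(M_c)$, and (6) with $k=0$ shows that this value is not attained. For all $M>0$ we thus have
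$$e(M)=-k^2M-\tfrac12\int\phi_k^4,\qquad k=k(M).\tag{8}$$

## III. Scaling Law for the Localisation Length vs. Particle Number $N$

Put $\Delta_k=M_c-M(k)$. From (6) at $k=0$ and $G_k(\phi_k)\le G_k(\phi_0)$ we get $\|\phi_0^2-\phi_k^2\|^2\le2k^2\Delta_k$. For $X\ge1$ this gives
$$\int_{x<X}(\phi_0^2-\phi_k^2)\le Ck\sqrt{X\Delta_k},\qquad \int_{x>X}\phi_0^2\le C/X .$$
The choice $X=1/k$ shows that $\Delta_k\le Ck$. The region $x<\xi_0/k$ then contributes at most $C\sqrt{\xi_0}$ to $\Delta_k/k$. In the remaining region we use (7) and dominated convergence. Letting $\xi_0\to0$ yields
$$\lim_{k\to0}\frac{\Delta_k}{k}=\sum_{\rm open}\frac2{\gamma_j}\int_0^\infty\Big(\frac1{\xi^2}-\frac1{\sinh^2\xi}\Big)d\xi=\frac89\,\Sigma .$$
This is (4), and Theorem 1 is proved.

The linear law proposed in [1] is therefore correct at the transition, but it is not exact over the whole range of $N$. If it were exact, it would read $M(k)=\frac89\Sigma(k_0-k)$.

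To see that this fails, take the cross with lateral widths $w_x$ and $\kappa w_x$ and height $w_z$. Then $\Sigma=2w_xw_z$ for $\kappa<1$, while $\Sigma=4w_xw_z$ for $\kappa=1$. Rescaling one coordinate shows that $k_0$ and $\min G_k$, for $k>0$, are continuous as $\kappa\uparrow1$. Moreover $\frac{d}{dk}\min G_k=2kM(k)$. If the law held along a sequence $\kappa\uparrow1$, the symmetric cross would obey it with $\Sigma=2w_xw_z$, contradicting (4). So it fails for all $\kappa<1$ close enough to 1.

## IV. Exact Chemical Potential for Subcritical Particle Numbers

We use two standard facts [15]. The first is Dyson's inequality along a ray,
$$\int_0^r\big(|f'|^2+\tfrac12v_a|f|^2\big)s^2\,ds\ge a|f(r)|^2\qquad(r\ge R_0a).\tag{9}$$
The second concerns the zero energy scattering solution $J$ of $-\Delta+\frac12v_a$, normalised to 1 at radius $\sqrt a$ and continued by 1. It obeys $0\le J\le1$ and
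$$\int(1-J^2)\le Ca^2,\qquad\int|\nabla J|\le Ca^{3/2},\qquad\int\big(|\nabla J|^2+\tfrac12v_aJ^2\big)=\frac{4\pi a}{1-\sqrt a}.\tag{10}$$

Let $E_N^D$ be the energy in the truncated guide $\Gamma_D=\{x<D\}$, with hard end walls. It decreases to $E_N$ as $D\to\infty$. When finite, it is attained by a symmetric $\Psi\ge0$. We write $\rho$ for the density of $\Psi$ and $X=(\mathbf r_2,\dots,\mathbf r_N)$. Uniform statements are proved along arbitrary sequences $a\to0$, on which we may assume that $8\pi aN\to M\in[0,\infty]$.

Appendix A adapts the GP limit of [9,10] to the open waveguide. Let $0<M<\infty$, $D\to\infty$ and $\phi=\phi_{k(M)}$. Then
$$8\pi aE_N^D\to e(M),\qquad 8\pi a\int w\rho\to\int w\phi^2\quad(w\in L^2\cap L^\infty).\tag{11}$$
If $M\le M_c$, there is also complete condensation into $\psi=\phi/\sqrt M$. The same holds for ground states with $D=\infty$.

In this section $M\le M_c$, and $D$ is so large that the energies $E^D$ involved differ from $E$ by $o(1)$.

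**Adding an atom.** We use the trial state of [9]. Let $\Psi(X)$ be the ground state of $N-1$ atoms, let $f\in C_c^\infty(\Gamma)$ be real and normalised, and put $G=\min_jJ(\mathbf r-\mathbf r_j)$. The equation for $\Psi$ gives
$$(E_N^D-E_{N-1}^D)\|fG\Psi\|^2\le\int\Psi^2\Big[G^2f\,hf+f^2\sum_j(2|\nabla J|^2+v_aJ^2)(\mathbf r-\mathbf r_j)\Big].$$
Since $1\ge G^2\ge1-\sum_j(1-J^2)$, we may replace $G$ by 1 with an error $O(Na^2)$. By (10) and (11), the right side tends to $\langle f,(h+\phi^2)f\rangle$, where $\phi=0$ if $M=0$. The infimum over $f$ is $-k(M)^2$. Hence $\liminf S_N\ge k(M)^2$.

**Removing an atom.** The trivial bound $S_N\le k_0^2$ settles $M=0$. For $M>0$, let $\Psi$ be the ground state of $N$ atoms, and write $\Psi=f\Phi$ with $\Phi(X)^2=\int\Psi^2d\mathbf r_1$. For $j\ge2$,
$$\int|\nabla_j\Psi|^2d\mathbf r_1=|\nabla_j\Phi|^2+\Phi^2\int|\nabla_jf|^2d\mathbf r_1 .$$
Using $\Phi$ as a trial state for $N-1$ atoms, we obtain
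$$E_N^D-E_{N-1}^D\ge\frac{E_N^D}N+(N-1)\int\Phi^2\big(|\nabla_2f|^2+\tfrac12v_{12}f^2\big).\tag{12}$$

Let $U$ be a fixed bounded radial probability density supported in $d/2<|\mathbf r|<d$. Let $\Phi_*$ be the minimum of $\Phi$ as its argument $\mathbf r_2$ moves along the segment to $\mathbf r_1$. Apply (9) on the rays from $\mathbf r_1$ and average over the endpoint with weight $U$. The last term of (12) is then at least
$$4\pi a(N-1)\int U(\mathbf r_1-\mathbf r_2)\,(\Phi_*/\Phi)^2\,\Psi^2 .$$
The factor multiplying $\Psi^2$ is bounded. Condensation gives $\|\Psi-\psi\otimes\Phi\|\to0$, so we may replace $\Psi$ by $\psi\otimes\Phi$.

The difference $\Phi-\Phi_*$ is at most the integral of $|\nabla_2\Phi|$ along the segment. As $\psi$ is bounded, replacing $\Phi_*$ by $\Phi$ costs at most $Cd\|\Phi\|\|\nabla_2\Phi\|\le Cd$. What remains tends to $\frac M2\int(U*\psi^2)\psi^2$, and then to $\frac1{2M}\int\phi^4$ as $d\to0$.

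By (8) and (11), $E_N^D/N\to-k^2-\frac1{2M}\int\phi^4$. Hence $\limsup S_N\le k(M)^2$. This proves Theorem 2(i) for $M\le M_c$. The case $M>M_c$ follows from (5), to which we now turn.

## V. Exponentially Weak Binding for Supercritical Particle Numbers

Let $a\to0$ with $N\ge(1+\delta)N_c$. Let $\Psi$ be the ground state in $\Gamma_D$ for some $D\ge2N$, and put $S=E_{N-1}^D-E_N^D$. We count the atoms zone by zone. In the arms, define
$$\tau(\mathbf r_1)=N\int\Big(|\nabla_1\Psi|^2-\varepsilon\Psi^2+\sum_{j>1}v_{1j}\Psi^2\Big)dX .$$
Its integral over any cross section is nonnegative.

Appendix B shows that a crowded cell is expensive. Decompose $\Psi$ according to which atoms lie in a piece $Q$ of an arm, of length $\ell\ge1$, and drop their interaction with the other atoms. Then (B1) gives
$$\int_Q\tau\ge\frac c{\ell^2}\Big(\int_Q\rho-2-\frac1{a\ell}\Big).\tag{13}$$

**Atoms near the junction.** Fix a large $R$. Let $N_0$, $N_1$ and $N_2$ be the mean numbers of atoms with $x<R$, $R<x<2R$ and $x>2R$. Then
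$$N_0+N_1\le N_c+o(N),\qquad N_1\le CN/R+o(N).\tag{14}$$
If $M<\infty$, this follows from (11) and $\phi_0\le C/x$.

If $M=\infty$, note that $E_N^D\le CN$, because the atoms fit into separate cells of one arm. Cover $\Gamma_{2R}$ by cubes of side $s$. The cube version of (B1) gives $cs^{-2}(N_0+N_1-C_{s,R}/a)\le CN$. Since $s$ is arbitrary, $N_0+N_1=o(N)$.

**A moment inequality.** Put $z=(x-R)_+$. Following the multiplier method of Lieb and Nam [16], we test the Schrödinger equation with $z_1^2\Psi$. The other atoms have energy at least $E_{N-1}^D$, and $\int2z_1\Psi\,\partial_{z_1}\Psi=-\int_{z_1>0}\Psi^2$. Therefore
$$\int z^2\tau+S\int z^2\rho\le N_1+N_2 .$$
For $z>0$, let $\tilde\tau$ be obtained from $z^2\tau$ by replacing $z^2|\partial_z\Psi|^2$ with $|z\partial_z\Psi+\frac12\Psi|^2$. Its cross-sectional integrals are again nonnegative. The same integration by parts gives
$$\int\tilde\tau+S\int z^2\rho\le\tfrac34(N_1+N_2).\tag{15}$$

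We also have $\tilde\tau\ge\frac12z^2\tau-\frac14\rho$ on each cross section. Divide $R<z<Z$ into cells of length $\ell\approx\eta z$, with $\eta$ small, and sum (13). For every $K$, all large $R$ and all $Z\ge2R$, this yields
$$\int_{R<z<Z}\tilde\tau\ge K\int_{R<z<Z}\rho-C_K\Big(\frac1{aR}+\ln Z\Big).\tag{16}$$

**Truncated guides.** We record a consequence for Sec. VI. For every fixed $K$ and small $a$,
$$E_N^D>E_{N-1}^D+K/D^2\qquad\text{if }\ln D=o(N).\tag{17}$$
Otherwise $S\int z^2\rho\ge-K(N_1+N_2)$. Then (14), (15) and (16), the last with constant $K+2$ and $Z=D$, give $N_2\le C_KN/R+o(N)$. Hence $N\le N_c+C_KN/R+o(N)$, which is false for large $R$.

**Proof of (5).** Suppose $S_N>0$, and take $D$ so large that $S\ge S_N/2$. For $R<z<a^{-2}$ we use (16) with $K=9/4$.

Beyond $a^{-2}$ the atoms behave like free fermions. Fix a large $T$, and let $Q$ be a block $Z<z<e^TZ$ of an open arm, with $Z\ge a^{-2}$. By (B2), for small $a$,
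$$\int_Q\tilde\tau\ge\frac94\int_Q\rho-\Big(\frac{9T}{4\pi}+3\Big).\tag{18}$$
In a closed arm, the cross-sectional bound $\tilde\tau\ge(\varepsilon_j-\varepsilon)z^2\rho$ gives the same without the last term.

Use $q\ge0$ consecutive blocks, starting at $a^{-2}$ and stopping as soon as $Sz^2\ge9/4$. Then $qT\le\frac12\ln_+(1/S)+T$. Beyond the last block, the term $Sz^2\rho$ in (15) supplies $\frac94\rho$. Altogether,
$$\Big(\frac94-\frac34\Big)N_2\le nq\Big(\frac{9T}{4\pi}+3\Big)+\frac{CN}R+o(N).$$
Together with (14), this gives
$$N-N_c\le\frac{3n}{4\pi}\Big(1+\frac CT\Big)\ln_+\frac1{S_N}+\frac{CN}R+o(N).$$
Since $N-N_c\ge\delta N/(1+\delta)$, taking $R$ and $T$ large proves Theorem 2(ii).

## VI. Absence of Binding in Waveguides with a Single Open Arm

Let $n=1$ and $N\ge(1+\delta)N_c$. The strategy is that of Ruskai and Sigal [12], but no Coulomb tail is available to pay for the localisation errors. Its role is taken by the fact that two atoms in the same arm obstruct each other even at a large distance.

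**A two-atom inequality.** On functions supported in the arms one has Hardy's inequality $h\ge1/(4x^2)$, and also
$$h_1+h_2+v_{12}\ge\frac{c_1a^2}{(1+a|x_1-x_2|)^2}.\tag{19}$$
If one atom is in a closed arm, (19) follows from the gap $\varepsilon_j-\varepsilon$.

Otherwise both are in the same open arm. This is the only place where $n=1$ is used. Apply (B1) with $m=2$ to two staggered partitions into cells of length $1/a$. The left side of (19) is then at least $ca^2$ times the indicator of $|x_1-x_2|<1/(2a)$. It is also at least $-\partial_{x_1}^2$. Hardy's inequality in the variable $x_1-x_2$ combines these two bounds into (19).

**Removing the outer atoms.** Put $t=\max_ix_i$ and $s_i=t-x_i$. Define $\sigma$ and $D$ by
$$\sigma^2=\frac{c_1}{10\pi^2N},\qquad(\sigma aD)^{2\sigma}=16\pi^2N .$$
Since $1/a\le CN$, we have $\ln D=O(\sqrt N\ln N)=o(N)$. Also $D\ge2N$ for small $a$. In the region $t\ge D$, set
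$$\vartheta_i=\frac\pi2\,\frac{x_i}t\,(1+as_i)^{-\sigma},\qquad Y_A=\prod_{i\in A}\sin\vartheta_i\prod_{i\notin A}\cos\vartheta_i,\qquad A\subset\{1,\dots,N\}.$$
Then $\sum_AY_A^2=1$ and $\sum_A|\nabla Y_A|^2=\sum_i|\nabla\vartheta_i|^2$. Where $Y_A\ne0$, the set $A$ contains the outermost atom, and all its members lie in the arms.

In the state $Y_A\Psi$, the atoms outside $A$ have energy at least $E_{N-|A|}\ge E_{N-1}$. Those in $A$ have energy at least
$$\frac12\sum_{i\in A}h_i+\frac1{2N}\sum_{i<j\in A}(h_i+h_j+v_{ij}).$$
We insert Hardy's inequality and (19), keep only the terms involving the outermost atom, and sum over $A$. For functions supported in $t\ge D$, the IMS localisation formula gives
$$H_N\ge E_{N-1}+\frac1{8t^2}+{\sum_i}'\Big[\frac{c_1}{2N}\frac{a^2\sin^2\vartheta_i}{(1+as_i)^2}-|\nabla\vartheta_i|^2\Big].$$
The prime omits the outermost atom, whose angle is the constant $\pi/2$.

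Differentiating with respect to $x_i$ and $t$ gives
$$|\nabla\vartheta_i|^2\le\frac{4\sigma^2a^2\vartheta_i^2}{(1+as_i)^2}+\frac{\pi^2}{t^2}(1+as_i)^{-2\sigma}.$$
If $1+as_i\le\sigma at$, then $x_i\ge t/2$, and the second term is at most four times the first. Otherwise it is at most $\pi^2t^{-2}(\sigma aD)^{-2\sigma}=1/(16Nt^2)$. Using $\vartheta_i\le\frac\pi2\sin\vartheta_i$ and the value of $\sigma$, we arrive at
$$H_N\ge E_{N-1}+\frac1{16t^2}\qquad\text{on functions supported in }t\ge D.\tag{20}$$

**Joining the two regions.** Put $D'=e^{2\pi}D$. Let $\alpha=\frac14\ln(t/D)$ for $D\le t\le D'$, continued by the constants $0$ and $\pi/2$. Localise with $\cos\alpha$ and $\sin\alpha$. The error is $1/(16t^2)$ on $D<t<D'$ and zero elsewhere. By (20),
$$\langle\Psi,H_N\Psi\rangle\ge\Big(E_N^{D'}-\frac1{16D^2}\Big)\|\Psi\cos\alpha\|^2+E_{N-1}\|\Psi\sin\alpha\|^2+\int_{t>D'}\frac{|\Psi|^2}{16t^2}.$$
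Now apply (17) to $D'$ with $K=e^{4\pi}/16$. The first coefficient exceeds $E_{N-1}^{D'}\ge E_{N-1}$. Thus every normalised $\Psi$ has energy strictly above $E_{N-1}$. Since $E_N\le E_{N-1}$, the two energies coincide and $E_N$ is not attained. This proves Theorem 2(iii).

## VII. Conclusions

The delocalisation transition found numerically in [1] occurs in the exact theory of dilute repulsive Bose atoms, at the mean field particle number to leading order. Below $N_c$ the atoms are bound and condensed, and their chemical potential is given by GP theory. The divergence (4) of the mean field localisation length depends only on the cross section of the open arms.

Above $N_c$, a junction with one open arm has no ground state. With $n$ open arms, any residual binding is exponentially weak. For the symmetric cross, the bound reads $S_N\le e^{-(1-\delta)\pi(N-N_c)/3}$.

We do not claim that the rate in (5) is optimal. Whether infinitely many such weakly bound states can exist for $n\ge2$ remains open. The binary mixtures of [1] have not been treated.

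## Appendix A

We prove (11) and condensation. Here $8\pi aN\to M\in(0,\infty)$, $k=k(M)$ and $\phi=\phi_k$.

**Upper bound.** Take $\Psi=F\prod_if(\mathbf r_i)$, with $F=\prod_{i<j}J(\mathbf r_i-\mathbf r_j)$ and $f\in C_c^\infty(\Gamma)$ real and normalised. By (10), the squared norms satisfy $(1-CNa^2)Z_{N-1}\le Z_N\le Z_{N-1}$. Use
$$\int|\nabla(fF)|^2=\int\big[F^2f(-\Delta f)+f^2|\nabla F|^2\big].$$
The one-body term per atom is $\langle f,hf\rangle+O(Na^2)$. In the other terms, bound by 1 all undisplayed factors $J$ that involve the two or three atoms concerned. The two-body terms are then at most $4\pi aN(1+o(1))\int f^4$ per atom, and the three-body terms are $O(N^2a^3)$. Hence $\limsup8\pi aE_N^D\le e(M)$.

**Lower bound.** Let $\Psi$ be symmetric and normalised, with $\langle H_N\rangle\le CN$, and extend it by zero outside $\Gamma^N$. Then $\|\nabla_1\Psi\|\le C$. Fix a small $\beta$ and put $r=(\beta/N)^{1/3}$.

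Call an atom *isolated* if no other lies within distance $2r$. By the Hölder and Sobolev inequalities, atom 1 fails to be isolated with probability at most $C\beta^{2/3}$.

Let $B_X$ be the union of the disjoint balls of radius $r$ around those points of $X$ that are isolated within $X$. Its volume is at most $C\beta$. Let $U$ be the uniform probability density on $r/2<|\mathbf r|<r$. Applying (9) in each ball gives
$$\frac{\langle H_N\rangle}N\ge\int_{\mathbf r_1\notin B_X}|\nabla_1\Psi|^2-\varepsilon+\langle W_X(\mathbf r_1)\rangle,\qquad W_X=4\pi a\sum_jU(\cdot-\mathbf r_j)\le\frac C\beta,$$
where the sum runs over the centres of the balls.

Let $\theta\ge0$ be a smooth even mollifier of radius $\beta^2$, and put $\Theta=\theta*\theta$. Since $\int|\nabla_1|\Psi|^2|\le C$, replacing $W_X$ by $W_X*\Theta$ costs at most $C\beta$. Moreover $U*\Theta\to\Theta$ uniformly. Keep only the pairs of isolated atoms and use symmetry. This gives
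$$\langle W_X\rangle\ge\frac{\langle\|\nu\|^2\rangle}{2M}-C\beta-o(1),\qquad \nu=8\pi a\sum_{i\ \rm isolated}\theta(\cdot-\mathbf r_i).$$
For $w\in L^2\cap L^\infty$, the same two estimates show that
$$\Big\langle\int w\nu\Big\rangle=M\langle w(\mathbf r_1)\rangle+O(\beta^{2/3})+o(1).\tag{A1}$$
We write $\|\nu\|^2=\|\nu-\phi^2\|^2+2\int\nu\phi^2-\int\phi^4$ and apply (A1) with $w=\phi^2$.

It remains to restore the kinetic energy in $B_X$. Let $\Pi$ be the spectral projection of the Dirichlet Laplacian onto $[0,\Lambda]$. For $f=\Psi(\cdot,X)$ and $g=\Pi f$,
$$\int_{B_X^c}|\nabla f|^2\ge\|\nabla g\|^2-2\|\nabla f\|\,\|\nabla g\|_{L^2(B_X)},\qquad\|f-g\|\le\Lambda^{-1/2}\|\nabla f\| .$$
At fixed $\Lambda$, the ratio $\|\nabla g\|_{L^2(B_X)}/\|g\|$ tends to zero with $\beta$, uniformly in $g$ and $X$. Indeed, for $x\ge1$ we have $|\nabla g|\le C_\Lambda\|g\|$ by reflection and elliptic regularity. For $x<1$, the gradients of normalised $g$ form a precompact subset of $L^2$, by Rellich's theorem and Caccioppoli's inequality.

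Collecting terms and using (8),
$$8\pi a\langle H_N\rangle\ge e(M)+M\langle(\Pi L_k\Pi)_1\rangle+\tfrac12\langle\|\nu-\phi^2\|^2\rangle-\text{error}.\tag{A2}$$
The error vanishes on letting $a\to0$, $\beta\to0$ and $\Lambda\to\infty$, in this order. Both middle terms are nonnegative, so the energy limit in (11) follows. For ground states both middle terms must then vanish in the limit. Together with (A1), this gives the density limit.

If $M\le M_c$, no mass escapes, because $\int\phi^2=M$. The one-particle density matrices, normalised to trace one, are then tight and have bounded kinetic energy. They are thus precompact in trace norm. By (A2), every limit point has zero expectation of $L_k$, so it is the projection onto $\phi$. This is complete condensation.

## Appendix B

The first estimate is a local exclusion principle. Related bounds appear in [17].

**Crowded cells.** Let $Q=I\times\omega_j$ with $|I|=\ell\ge1$. Let $\mathcal E_m$ be the lowest energy of $m$ interacting atoms in $Q$, measured from $m\varepsilon_j$, with hard side walls and free ends. We claim that for small $a$,
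$$\mathcal E_m\ge cm/\ell^2\qquad\text{if }m\ge\max\{2,1/(a\ell)\}.\tag{B1}$$
By symmetry and $v\ge0$, the ratio $\mathcal E_m/m$ is nondecreasing in $m$. So it suffices to treat $m=\max\{2,\lfloor c_2/(a\ell)\rfloor\}$, with a small constant $c_2$.

Write the normalised symmetric wave function as $F\prod_i(\chi(\mathbf y_i)/\sqrt\ell)$, and use the probability measure $d\mu=\chi^2d\mathbf r/\ell$. Let $\mathcal E$ be the energy per atom, and let $P_i$ denote the $\mu$-average over $\mathbf r_i$. Poincaré's inequality gives $\|F-P_iF\|^2\le C\ell^2\mathcal E$.

Let $Q'$ consist of the points at distance more than $2r_0$ from $\partial Q$, where $r_0$ is fixed so that $\mu(Q')\ge0.9$. For fixed $X$, call $j\ge2$ *good* if
$$\mathbf r_j\in Q',\qquad\sum_{i\ne1,j}|\mathbf r_i-\mathbf r_j|^{-1}\le\frac1{4R_0a}.$$
Let $p$ be the number of good points. The balls of radius $r=2R_0a$ around them are disjoint. Put $f=F(\cdot,X)$ and
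$$\mathcal D=\int_Q\Big(|\nabla f|^2+\tfrac12\sum_jv_{1j}|f|^2\Big)\chi^2\,d\mathbf r .$$
For good $j$, let $s_j$ be the mean of $f$ over the sphere of radius $r$ about $\mathbf r_j$. Let $t_j$ be its mean over the shell with radii $r_0/2$ and $r_0$. On these sets, and between them, $\chi\ge c$. We have three estimates.

1. By (9), $\sum|s_j|\le C(p\mathcal D/a)^{1/2}$.
2. Radial integration gives $|s_j-t_j|\le\int K_j|\nabla f|$, where $K_j=|\mathbf r-\mathbf r_j|^{-2}$ on $r<|\mathbf r-\mathbf r_j|<r_0$ and $K_j=0$ elsewhere. Here $\int K_j^2\le C/a$ and $\int K_iK_j\le C/|\mathbf r_i-\mathbf r_j|$. Goodness gives $\|\sum K_j\|^2\le Cp/a$, so $\sum|s_j-t_j|\le C(p\mathcal D/a)^{1/2}$.
3. The cross-sectional average $\int f\chi^2d\mathbf y$ varies by at most $(\ell\mathcal D)^{1/2}$ along $I$. With the transversal Poincaré inequality, this gives $|t_j-P_1f|\le C(\ell\mathcal D)^{1/2}$.

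Together they imply $p|P_1f|^2\le C(1/a+p\ell)\mathcal D\le Cm\ell\mathcal D$. The $\mu$-average of $\mathcal D$ over $X$ is $\ell\mathcal E$. If $1_G$ is the indicator that point 2 is good, symmetry then gives $\|1_GP_1F\|^2\le C\ell^2\mathcal E$.

For fixed $\mathbf r_3,\dots,\mathbf r_m$, Markov's inequality bounds the measure of the bad positions $\mathbf r_2$ by $0.1+C(m-2)a$. This is at most $1/2$ if $c_2$ is small. Hence $\|P_1P_2F\|^2\le2\|1_GP_1P_2F\|^2$, and
$$1=\|F\|\le\sqrt2\,\|1_GP_1F\|+C\ell\sqrt{\mathcal E}\le C\ell\sqrt{\mathcal E}.$$
This proves (B1).

The same proof with $\chi=1$ applies to a unit cube with free boundary, with no threshold subtracted. By scaling, $m\ge s/a$ atoms in a cube of side $s\gg a$ have energy at least $cm/s^2$.

**Fermionisation.** Fix $T$. Let $\tilde{\mathcal E}_m$ be the lowest value of $\int\tilde\tau$ for $m$ atoms in a block $Z<z<e^TZ$ of an open arm, with free ends and $Z\ge a^{-2}$. We claim that for small $a$, uniformly in $Z$ and $m$,
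$$\tilde{\mathcal E}_m\ge\frac94m-\Big(\frac{9T}{4\pi}+3\Big).\tag{B2}$$

First fix $m$. Substitute $z_i=Ze^{t_i}$ and $\Psi=F\prod_iz_i^{-1/2}$. The longitudinal part of $\int\tilde\tau$ becomes $\sum_i\int|\partial_{t_i}F|^2$ on $(0,T)^m$. Along a sequence of bounded energy with $a\to0$, the weight $z^2\to\infty$ suppresses the excited transversal modes. A subsequence therefore converges in $L^2$ to $F_\infty\prod_i\chi(\mathbf y_i)$, with $F_\infty\in H^1((0,T)^m)$. The limiting energy is at least $\|\nabla F_\infty\|^2$.

For small fixed $\eta$, cover the block, with bounded overlap, by cells of length $\ell=2e^T\eta Z\ge1/a$. Choose them so that any two atoms with $|t_i-t_j|<\eta$ share a cell. Since $\int\tau\le CZ^{-2}$, (B1) with $m=2$ bounds the probability of $|t_i-t_j|<\eta$ by $C\eta^2$. Hence $F_\infty$ has zero trace on the planes $t_i=t_j$.

Multiplication by $\prod_{i<j}\operatorname{sgn}(t_i-t_j)$ then gives an antisymmetric $H^1$ function with the same energy, as in Girardeau's mapping [18]. Thus
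$$\liminf_{a\to0}\tilde{\mathcal E}_m\ge\sum_{i=0}^{m-1}\Big(\frac{\pi i}T\Big)^2\ge\frac94m-\sum_{i\ge0}\Big(\frac94-\frac{\pi^2i^2}{T^2}\Big)_+\ge\frac94m-\frac94-\frac{9T}{4\pi}.$$
Choose $m_0$ so that the first sum exceeds $9m_0/4$ at $m=m_0$. For small $a$, the display proves (B2) for $m\le m_0$. Since $\tilde{\mathcal E}_m/m$ is nondecreasing, $\tilde{\mathcal E}_m\ge9m/4$ for all larger $m$.
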